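# A short proof of the Gan–Gomez theorem on the unitary spectrum of spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Gomez established the Sakellaridis–Venkatesh decomposition of $L^2(H\backslash G)$ in eleven cases, with the theta correspondence as the transfer. We prove all eleven cases using Mackey's imprimitivity theorem and abelian Fourier transforms. From the exceptional minimal representations we use only their restriction to a Heisenberg group. From the representation theory of the source group we use only that it is of type I.

## 1. Introduction

### 1.1. The theorem

Let $k$ be a local field of characteristic $0$, let $\psi$ be a nontrivial character of $k$, and put $\psi_a(x)=\psi(ax)$. We identify algebraic groups with their $k$-points. Representations and induction are unitary. We write $U_\alpha$ for a root subgroup and $\lambda$ for a regular representation.

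Each row below gives a commuting pair $G'\times G\to S$, where $G'$ is the group called $G_X$ in [GG]. In rows 1–5, $S$ is a metaplectic group and $\Pi$ is its Weil representation. In rows 6–11, $\Pi$ is the minimal representation of $S$, and $S$ is adjoint if it has type $E$.

| Row | $X=H\backslash G$ | $G'$ | $S$ |
|---|---|---|---|
| 1 | $SO_{n-1}\backslash SO_n$, $n\ge3$ | $SL_2$ ($n$ even), $\widetilde{SL}_2$ ($n$ odd) | $Mp$ |
| 2 | $SL_3\backslash G_2$ | $\widetilde{SL}_2$ | $Mp$ |
| 3 | $G_2\backslash Spin_7$ | $SL_2$ | $Mp$ |
| 4 | $GL_{n-1}\backslash GL_n$, $n\ge2$ | $GL_2$ | $Mp$ |
| 5 | $Sp_{2n-2}\backslash Sp_{2n}$, $n\ge2$ | $SO_4$ | $Mp$ |
| 6 | $Spin_9\backslash F_4$ | $PGL_2$ | $E_7$ |
| 7 | $G_2\backslash Spin_8$ | $SL_2^3/\Delta\mu_2$ | $E_7$ |
| 8 | $(H,\psi)\backslash G_2$ | $PGL_3$ | $E_6$ |
| 9 | $SO_3\backslash SL_3$ | $\widetilde{SL}_3$ | $\widetilde F_4$ |
| 10 | $Sp_6\backslash SL_6$ | $SL_3$ | $E_7$ |
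| 11 | $F_4\backslash E_6$ | $SL_3$ | $E_8$ |

The groups are split, except that in row 1 we allow $SO(q)$ for any nondegenerate isotropic form $q$.

In row 8, fix a short root $\gamma$ of $G_2$. Let $H_0\cong SL_2\ltimes k^2$ be generated by the $U_\alpha$ with $\alpha$ long and $(\alpha,\gamma)\ge0$. Then $H=H_0\times U_\gamma$ is the group called $J$ in [GG], and $L^2(X)$ means $\operatorname{Ind}_H^{G}(1\boxtimes\psi)$. In the other rows $L^2(X)$ means $L^2(X(k))$, as in [SV]. This matters in row 9, where $X(k)$ has two $G$-orbits if $k\ne\mathbb C$.

A tilde denotes the metaplectic double cover, omitted if $k=\mathbb C$. For a cover we use only genuine representations and the genuine part of $\lambda$, and we induce from preimages of subgroups. The covers split uniquely over unipotent subgroups, so the arguments below apply to them unchanged.

Let $\mu$ be the Plancherel measure of $G'$.

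**Theorem.** *In every row there is a measurable field of representations $\Theta(\pi)$ of $G$, unique almost everywhere, such that*
$$\Pi\cong\int_{\widehat{G'}}\pi\boxtimes\Theta(\pi)\,d\mu(\pi).\tag{1}$$
*With the multiplicity spaces $W(\pi)$ defined in §2,*
$$L^2(X)\cong\int_{\widehat{G'}}W(\pi)\otimes\Theta(\pi)\,d\mu(\pi).\tag{2}$$
*Moreover $\Theta(\pi)\neq0$ almost everywhere, except possibly in row 1 when $q$ has Witt index $1$.*

This is Theorem 1 of [GG], in the precise form given in §§3, 4.4, 8 and 9 there. In §6 we identify $W(\pi)$ with the Whittaker multiplicity space used in [GG]. In rows 1, 4 and 5 the proof needs only $\operatorname{char}k\ne2$.

As in [GG], the transfer $\iota_*$ of the conjecture is taken to be the theta lift $\Theta$ defined by (1). Its irreducibility for classical dual pairs in the stable range is a theorem of Li [Li]. Neither [GG] nor this paper proves irreducibility in the exceptional cases or computes Arthur parameters.

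### 1.2. Previous work

The idea of decomposing $\Pi$ in two ways is due to Howe [H], who treated real hyperboloids. Gan and Gomez extended it to the table above. We keep this outline and their dual pairs.

Later work refines individual rows:

- Sakellaridis [Sa] and Gan–Wan [GW] study classical pairs.
- Frahm–Labriet [FL] compute $\Theta$ in row 6 over $\mathbb R$ and $\mathbb C$, starting from the known Plancherel formula of $X$.
- Wang [Wg] and Bakić–Gan–Savin [BGS] study the smooth $p$-adic lifts in row 7 and in rows 10–11, respectively.

To my knowledge, [GG] is the only previous treatment of the whole table.

### 1.3. What is new

The contribution is a simpler proof. There are three changes.

1. **The spectral measure.** In rows 6–7, [GG, §§3.8, 8.4] uses the explicit theta correspondence between $\widetilde{SL}_2$ and $PGL_2$ and compares their Plancherel measures. In row 8, [GG, §8.5] appeals to the method of [SV, §6]. In row 9 the argument is omitted [GG, §9]. We replace all of this by one elementary lemma, Lemma 2.

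2. **The minimal representation.** [GG, §7] uses the Dvorsky–Sahi model, the explicit mixed model, and Rumelhart's formula for a Weyl element. We use only the restriction to a Heisenberg group, through Lemma 1.

3. **The multiplicity space.** We define $W$ on all unitary representations, so that it commutes with direct integrals. Then (2) needs neither the Bessel–Plancherel theorem nor any result on restricting tempered representations to parabolic subgroups.

The proof also gives slightly more. It supplies the missing argument in row 9, and it does not require the stable range in rows 1 and 5. It also proves the nonvanishing in row 8, which [GG, §8.5] leaves conditional on a conjecture.

## 2. Mackey theory and the functor $W$

Write $\rho\prec\rho'$ if $\rho$ embeds in a multiple of $\rho'$, and $\rho\approx\rho'$ if this holds in both directions. Both relations are preserved by induction and restriction.

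The groups $G'$ are of type I (Harish-Chandra, Bernstein; see [BE] for covers). Hence $\rho\prec\lambda$ means that the spectral measure of $\rho$ on $\widehat{G'}$ is absolutely continuous with respect to $\mu$, and $\rho\approx\lambda$ means that it is equivalent to $\mu$ [D, §§8, 18]. In particular, if $\rho_s\prec\lambda$ for almost all $s$, then $\int\rho_s\,ds\prec\lambda$. If in addition $\rho_s\approx\lambda$ on a set of positive measure, then $\int\rho_s\,ds\approx\lambda$.

Let $Q$ be an algebraic group or a double cover of one, $U$ a normal vector subgroup, and $\rho$ a representation of $Q$. The spectral measure $\nu$ of $\rho|_U$ is a quasi-invariant measure on $\widehat U$. The $Q$-orbits in $\widehat U$ are locally closed, so Mackey's theory ([M], [F, Ch. 6]) gives the following two facts.

**(F1) Fibres.** For $\xi\in\widehat U$, the part of $\rho$ with spectrum in $Q\xi$ is $\operatorname{Ind}_{Q_\xi}^Q\rho_\xi$, for a unique representation $\rho_\xi$ of the stabilizer $Q_\xi$ on which $U$ acts by $\xi$. Almost every spectral fibre over $Q\xi$ is isomorphic to $\rho_\xi$, equivariantly for any group commuting with $Q$. The functor $\rho\mapsto\rho_\xi$ commutes with direct integrals.

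**(F2) Disintegration.** We have $\rho\cong\int\operatorname{Ind}_{Q_\xi}^Q\sigma_\xi$, where $\sigma_\xi\neq0$ and $U$ acts on $\sigma_\xi$ by $\xi$. The integral is over orbit representatives, against the image of $\nu$.

We add two elementary remarks. The $L^2$-space of a manifold is always formed with half-densities.

**(F3) Null sets.** Let $C\subset\widehat U$ be a Borel set. If $\{g\in Q:g\xi\in C\}$ is Haar-null for $\nu$-almost every $\xi$, then $\nu(C)=0$. Indeed, Fubini's theorem gives $\nu(g^{-1}C)=0$ for almost all $g$, and $\nu$ is quasi-invariant.

**(F4) Geometric representations.** Let $Q=L\ltimes U$. Suppose that $L\times G$ acts on a manifold $\Omega$, and that $\tau:\Omega\to\widehat U$ is analytic, $L$-equivariant and $G$-invariant. Let $L\times G$ act naturally on $\rho=L^2(\Omega)$, up to a character of $L$, and let $u\in U$ act by multiplication by $\omega\mapsto\tau(\omega)(u)$. We call such a $\rho$ *geometric*. If $L\xi$ is open, then $\tau^{-1}(L\xi)=L\times_{L_\xi}\tau^{-1}(\xi)$. Hence, up to the same character,
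$$\rho_\xi\cong L^2(\tau^{-1}(\xi)).$$

### Definition of $W$

We fix a parabolic subgroup $Q=L\ltimes U$ of $G'$, a unipotent subgroup $N$, and a character $\chi$ of $N$.

*Rows 1–7.* Let $Q$ be a Borel subgroup, except in row 5, where it is the Siegel parabolic $GL_2\ltimes k$. Let $N=U$, and let $\chi$ have an open $L$-orbit. Put $W(\rho)=\rho_\chi$.

*Rows 8–11.* Let $N$ be the upper unitriangular group and $\chi(u)=\psi(au_{12}+u_{23})$, with $a\ne0$. Let $Q$ have radical $U=U_{13}U_{23}$, and put $\chi_0=\chi|_U$. Then $L_{\chi_0}=T_0\ltimes U_{12}$, where $T_0$ consists of the diagonal elements with $t_2=t_3$. We take fibres twice, first for $U$ and then for $U_{12}$:
$$W(\rho)=(\rho_{\chi_0})_{\psi_a}.$$

In all rows $W$ commutes with direct integrals, and $W(\pi\boxtimes\theta)=W(\pi)\otimes\theta$. The theorem therefore reduces to two statements.

**Proposition A.** *We have $\Pi|_{G'}\prec\lambda$. Except possibly in row 1 with Witt index $1$, we have $\Pi|_{G'}\approx\lambda$.*

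**Proposition B.** *For a suitable $\chi$, we have $W(\Pi)\cong L^2(X)$ as representations of $G$.*

Indeed, since $G'$ is of type I, Proposition A gives (1) and the nonvanishing. Applying $W$ to (1) and using Proposition B gives (2). The proof of Proposition B works for every $\chi$ as above, and different choices give $k$-forms of $X$.

## 3. The exceptional pairs and the minimal representation

### 3.1. Algebraic structure

We recall the standard descriptions of the pairs; see [MS], [R], [SpV]. Let $\mathbb O$ be the split octonions and $\mathbb O_0$ the subspace of trace zero.

**Rows 6–8.** In rows 7 and 8 the Lie algebra $\mathfrak s$ of $S$ decomposes under $G'\times G$ as
$$\mathfrak e_7=\mathfrak{sl}_2^3\oplus\mathfrak{so}_8\oplus\bigoplus_{i\in\mathbb Z/3}(k^2_i\otimes k^2_{i+1})\otimes\mathbb O^{(i)},\qquad \mathfrak e_6=\mathfrak{sl}_3\oplus\mathfrak g_2\oplus(\mathfrak{sl}_3\otimes\mathbb O_0).\tag{3}$$
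Here the $\mathbb O^{(i)}$ are the three $8$-dimensional representations of $Spin_8$. The group $PGL_2$ of row 6 is the diagonal subgroup of $SL_2^3/\Delta\mu_2$.

In these rows $S$ has a parabolic subgroup $P=MA$ with abelian radical $A$, such that $L\times G$ maps to $M$ and $U\subset A$. Let $\Omega\subset\widehat A$ be the $M$-orbit of highest weight vectors, and let $\tau:\Omega\to\widehat U$ be restriction.

- For $E_7$, $\widehat A$ is the space of Hermitian $3\times3$ matrices over $\mathbb O$, and $\Omega$ consists of those of rank one. The map $\tau$ is the trace in row 6 and the diagonal in row 7.
- For $E_6$, $\widehat A=\widehat U\otimes\mathbb O=\mathbb O^2$ and $\Omega=\{(x,y)\ne0:\ x\bar x=y\bar y=x\bar y=0\}$. The map $\tau$ is $(x,y)\mapsto(\operatorname{tr}x,\operatorname{tr}y)$.

**Rows 9–11.** Let $J$ be the space of Hermitian $3\times3$ matrices over $k$, $M_2(k)$ or $\mathbb O$, respectively. The group $G$ acts on $J$ preserving $\det$, and $X$ is a nonzero level set of $\det$. We have
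$$\mathfrak s=\mathfrak{sl}_3\oplus\mathfrak g\oplus(k^3\otimes J)\oplus(k^3\otimes J)^*.$$
Put $J_i=e_i\otimes J$ and $J_i^*=e_i^*\otimes J^*$. The matrix units $E_{ij}\in\mathfrak{sl}_3$ are long root vectors of $\mathfrak s$. Up to nonzero constants,
$$[E_{12},e_2\otimes x]=e_1\otimes x,\qquad[e_1\otimes x,e_2\otimes x]=e_3^*\otimes x^\#,\qquad[e_2\otimes x,e_3^*\otimes y]=\langle x,y\rangle E_{23},\tag{4}$$
where $\langle x,x^\#\rangle=3\det x$. The inclusions between the three spaces $J$ give $SL_3\subset F_4\subset S$ in rows 10 and 11.

### 3.2. The input from the minimal representation

Let $T$ be a split maximal torus of $S$ and $\beta$ a long root. Grade $\mathfrak s=\bigoplus_{|i|\le2}\mathfrak s_i$ by $\beta^\vee$. Then $\mathfrak s_1$ is symplectic, and $\mathcal H=\exp(\mathfrak s_1\oplus\mathfrak s_2)$ is a Heisenberg group with centre $U_\beta$. Let $\rho_t$ be its irreducible representation with central character $\psi_t$.

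The minimal representation was constructed by Kazhdan–Savin [KS] in type $E$, and by Torasso [T] in a generality that includes $F_4$; see also [R], [GS]. By construction, its restriction to the normalizer of $\mathcal H$ is induced from a Heisenberg–Weil representation of the centralizer of $U_\beta$. Thus
$$\Pi|_{\mathcal H}\cong\int_{k^\times}\rho_t\,dt.$$
The Schrödinger model of $\rho_t$ now gives the following, which is the only property of $\Pi$ that we use in rows 6–11.

**(M)** *For every Lagrangian $\mathfrak l\subset\mathfrak s_1$, the restriction of $\Pi$ to the vector group $\exp(\mathfrak l\oplus\mathfrak s_2)$ is the regular representation.*

The next lemma recovers from (M) all the models we need. Its conclusion is familiar from the orbit-method description in [T].

**Lemma 1.** *Let $P\supset T\mathcal H$ be a parabolic subgroup of $S$. Let $A$ be a normal vector subgroup of $P$ such that $A\cap\mathcal H=\exp(\mathfrak l\oplus\mathfrak s_2)$ with $\mathfrak l$ Lagrangian. Let $\xi\in\widehat A$ be $\psi$ on $U_\beta$ and trivial on the other root subgroups of $A$. Then*
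$$\Pi|_P\cong\operatorname{Ind}_{P_\xi}^P\eta$$
*for a character $\eta$ that extends $\xi$ and is trivial on every root subgroup of $P_\xi$ other than $U_\beta$.*

*Proof.* The group $T^\beta=\ker\beta$ fixes $\xi$ and acts nontrivially on $U_\alpha$ for each $\alpha\ne\pm\beta$. So a character of any group containing $T^\beta U_\alpha$ is trivial on $U_\alpha$.

The group $B=T\mathcal HA$ normalizes $A'=A\cap\mathcal H$. It is transitive on the characters of $A'$ that are nontrivial on $U_\beta$, because $T$ scales the central character and $\mathcal H$ is transitive on its extensions. By (M) and (F1), $\Pi|_B$ is induced from a character of the stabilizer of $\xi|_{A'}$. This stabilizer contains $T^\beta A$, so the character restricts to $\xi$ on $A$.

The spectrum of $\Pi|_A$ is therefore carried by $B\xi\subset P\xi$. It has multiplicity one, since this already holds for $A'$. Now (F1), applied to $P$, gives the character $\eta$. The last assertion follows from the first paragraph. ∎

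## 4. Proof of Proposition A

We write $\Pi|_{G'}$ as an integral of representations induced from small subgroups. The following lemma shows that we need to know almost nothing about the inducing representations. Its proof is the unfolding familiar from Rankin–Selberg theory; compare [SV, §9.5].

**Lemma 2.**

(a) *Let $R$ be a maximal torus of $PGL_m$, with $m=2$ or $3$, and let $\sigma\neq0$ be a representation of $R$. Then $\operatorname{Ind}_R^{PGL_m}\sigma\prec\lambda$. If $R$ is noncompact, then $\operatorname{Ind}_R^{PGL_m}\sigma\approx\lambda$.*

(b) *Let $\sigma\ne0$ be a representation of the upper left $SL_2\subset SL_3$ with no nonzero $U_{12}$-fixed vector. Then $\operatorname{Ind}_{SL_2}^{SL_3}\sigma\approx\lambda$. The same holds for the double covers.*

*Proof.* Suppose that a group $R$ acts on a vector group $U$ with a conull orbit $R\xi$ in $\widehat U$. The Fourier transform on $U$ gives
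$$\operatorname{Ind}_R^{R\ltimes U}\sigma\cong\sigma\otimes L^2(U)\cong\sigma\otimes L^2(\widehat U)\cong\operatorname{Ind}_{R_\xi\ltimes U}^{R\ltimes U}(\sigma|_{R_\xi}\otimes\xi).\tag{5}$$

(a) If $R$ is compact, then $\sigma\prec\lambda_R$ by the Peter–Weyl theorem, and we induce. Otherwise, since $m\le3$, we have $R=(K\times k)^\times/k^\times\cong K^\times$ for an étale algebra $K$ of degree $m-1$. Then $K^\times\ltimes K\subset PGL_m$, and $K^\times$ has a free conull orbit in $\widehat K$. By (5), the $\approx$-class of $\operatorname{Ind}_R^{PGL_m}\sigma$ does not depend on $\sigma$. Taking $\sigma=\lambda_R$ shows that it is the class of $\lambda$.

(b) The spectral measure of $\sigma|_{U_{12}}$ is quasi-invariant under $k^{\times2}$ and has no mass at $0$. So it is equivalent to Haar measure on a nonempty union $E$ of square classes. Put $\chi_a(u)=\psi(au_{12}+u_{23})$. Applying (5) with $U=U_{13}U_{23}$ gives
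$$\operatorname{Ind}_{SL_2}^{SL_3}\sigma\approx\int_E\operatorname{Ind}_N^{SL_3}\chi_a\,da.$$
Conjugation by $\operatorname{diag}(t^{-2},t,t)$ shows that the integrand depends only on the cube class of $a$. Since $k^{\times2}k^{\times3}=k^\times$, the set $E$ meets every cube class in a nonempty open set. So the $\approx$-class again does not depend on $\sigma$, and we may take $\sigma=\lambda_{SL_2}$. ∎

We now go through the rows.

**Rows 1–3.** Here $\Pi$ is the Weil representation attached to a quadratic form $q$. In rows 2 and 3, $q$ is the norm on $\mathbb O_0$ and on $\mathbb O$. Write $q$ as the sum of a hyperbolic plane and a form $q'$, and let $\Pi'$ be the Weil representation of $q'$. The Weil representation of the hyperbolic plane is $L^2(k^2)=\operatorname{Ind}_N^{SL_2}1$, so
$$\Pi|_{G'}\cong L^2(k^2)\otimes\Pi'\cong\operatorname{Ind}_N^{G'}(\Pi'|_N).$$
The spectral measure of $\Pi'|_N$ is the image under $q'$ of the Lebesgue class. Since $q'$ is a submersion away from $0$, we have $\Pi'|_N\prec\lambda_N$. If $q$ has Witt index at least $2$, then $q'$ is surjective and $\Pi'|_N\approx\lambda_N$. Now induce.

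**Row 4.** Up to a character, $\Pi|_{GL_2}$ is $L^2(M_{2\times n})$. The action is free almost everywhere, so $\Pi|_{GL_2}\approx\lambda$.

**Row 5.** Up to a character, $\Pi|_{SO_4}$ is $L^2((k^4)^2)\otimes L^2((k^4)^{n-2})$. The stabilizer of a generic pair $(v_1,v_2)$ is a maximal torus of $SO(v_1^\perp)\cong PGL_2$, and it is split for a nonempty open set of pairs. So $\Pi|_{SO_4}$ is an integral of representations induced from these tori. Apply Lemma 2(a) and induction in stages.

**Rows 6–8.** Row 6 follows from row 7, because a regular representation restricts on a closed subgroup to a multiple of the regular representation.

In rows 7 and 8, take for $\beta$ a long root of $G$. By (3), $\dim\mathfrak s_2=1$, so $U_\beta$ is also a long root subgroup of $S$. Again by (3), $\mathfrak s_1$ contains the $G'$-module
$$V=\bigoplus_{i\in\mathbb Z/3}k_i^2\otimes k_{i+1}^2\quad\text{(row 7)},\qquad V=\mathfrak{sl}_3\quad\text{(row 8)}.$$
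This is a sum of distinct absolutely irreducible orthogonal modules. It has no nonzero invariant alternating form, so it is isotropic. By (M), the spectral measure of $\exp V$ is Lebesgue measure. Then (F2), applied to $G'\ltimes\exp V$, gives
$$\Pi|_{G'}\cong\int\operatorname{Ind}_{G'_\xi}^{G'}\sigma_\xi,$$
where only generic $\xi\in\widehat V\cong V$ matter.

In row 8, the generic stabilizer is a maximal torus of $PGL_3$. In row 7,
$$G'=\{(g_1,g_2,g_3)\in GL_2^3:\det g_1=\det g_2=\det g_3\}/k^\times$$
acts on $V=M_2(k)^3$ by $(x,y,z)\mapsto(g_1xg_2^{-1},g_2yg_3^{-1},g_3zg_1^{-1})$. For invertible $x$ and $z$, the stabilizer of $(x,z)$ is $\{(g,x^{-1}gx,zgz^{-1})\}\cong PGL_2$. Such an element fixes $y$ exactly when $g$ commutes with $xyz$. So the generic stabilizer is a maximal torus of this $PGL_2$.

In both rows the torus is split on a nonempty open set, and Lemma 2(a) gives $\Pi|_{G'}\approx\lambda$.

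**Rows 9–11.** We work inside $F_4$, or its cover, and treat the three rows together. The roots of $F_4$ are
$$\pm\epsilon_i\pm\epsilon_j,\qquad\pm\epsilon_i,\qquad\tfrac12(\pm\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3).$$
All long subsystems of type $A_2$ are conjugate, so we may assume that $U_{ij}=U_{\epsilon_i-\epsilon_j}$ for $1\le i\neq j\le3$.

Let $N'$ be generated by the root subgroups with positive $\epsilon_0$-coefficient. Its centre $V$ has roots $\epsilon_0$ and $\epsilon_0\pm\epsilon_i$. It is the $7$-dimensional representation of the group $Spin_7\supset SL_3$ in the corresponding Levi subgroup. Under $SL_3$, write the elements of $\widehat V$ as $(v,v^*,z)\in k^3\oplus(k^3)^*\oplus k$.

By (M), the spectral measure of $V$ has no mass at $0$. Over $\bar k$, the nonzero $Spin_7$-orbits are the level sets, with $0$ removed, of a nondegenerate form $\langle v,v^*\rangle+cz^2$. None of them lies in $C=\{\langle v,v^*\rangle=0\}$. Proper subvarieties of $Spin_7$ are Haar-null, so $C$ is null by (F3).

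Every $\xi\notin C$ is $SL_3$-conjugate to one for which $v$ and $v^*$ are nonzero multiples of the third basis vectors. Such a $\xi$ has stabilizer $SL_2$ and is nontrivial on $U_{\epsilon_0+\epsilon_3}$. By (F2), applied to $G'\ltimes N'$,
$$\Pi|_{G'}\cong\int\operatorname{Ind}_{SL_2}^{G'}\sigma_\xi,$$
where $\sigma_\xi$ is the restriction of a nonzero representation of $SL_2\ltimes N'$ on which $V$ acts by $\xi$.

By Lemma 2(b), it remains to show that $\sigma_\xi$ has no $U_{12}$-fixed vector. Put $\alpha=\epsilon_1-\epsilon_2$ and $\delta=\frac12(\epsilon_0-\epsilon_1+\epsilon_2+\epsilon_3)$, so that $\alpha+2\delta=\epsilon_0+\epsilon_3$. Inside $SL_2\ltimes N'$, the group $U_\delta$ normalizes the vector group $Y=U_\alpha U_{\alpha+\delta}U_{\alpha+2\delta}$.

Every character in the $Y$-spectrum of $\sigma_\xi$ is nontrivial on $U_{\alpha+2\delta}$. Its conjugate by $u_\delta(s)$ therefore restricts on $U_\alpha$ to $\psi_{p(s)}$, where $p$ is a polynomial of degree exactly two. This restriction is trivial for at most two values of $s$. By (F3), the characters trivial on $U_\alpha=U_{12}$ form a null set. This completes the proof of Proposition A. ∎

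## 5. Proof of Proposition B

### 5.1. In rows 1–8, $\Pi$ is geometric

In rows 1–5, the Schrödinger model of the Weil representation is geometric for $Q\times G$, with the following data.

| Row | $\Omega$ | $\tau:\Omega\to k=\widehat U$ |
|---|---|---|
| 1 | $k^n$ | $q$ |
| 2 | $\mathbb O_0$ | the norm |
| 3 | $\mathbb O$ | the norm |
| 4 | $k^n\times(k^n)^*$ | the duality pairing |
| 5 | $k^{2n}\times k^{2n}$ | the symplectic form |

In rows 6–8, take $P=MA$ as in §3.1, and let $\beta$ be the highest root for a Borel subgroup of $P$. The roots of $\mathfrak s_1$ come in pairs with sum $\beta$, and exactly one root of each pair belongs to $A$. So Lemma 1 applies. It gives $\Pi|_P\cong\operatorname{Ind}_{M_\xi A}^{MA}\eta$, with $M\xi=\Omega$.

Let $M^+$ be the image in $M$ of the simply connected cover of its derived group. This cover is $Spin_{10}$ or $E_6$. It acts transitively on $\Omega$, with perfect stabilizer $SL_5\ltimes k^{10}$ or $Spin_{10}\ltimes k^{16}$. Hence $\eta|_{M_\xi}$ factors through $M_\xi/M^+_\xi=M/M^+$, and so extends to a character of $M$. The extension is trivial on the perfect group $G$. Thus $\Pi\cong L^2(\Omega)$ is geometric, with $\tau$ as in §3.1.

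### 5.2. Rows 1–7

By (F4), $W(\Pi)\cong L^2(\tau^{-1}(\chi))$. In rows 1–6 this fibre is the usual model of $X(k)$. It is an affine quadric in rows 1–5, where we take $\chi=-1$ in row 2. In row 6, with $\chi=1$, it is the set of primitive idempotents.

In row 7 take $\chi=(1,1,1)$. A Hermitian matrix with this diagonal and off-diagonal entries $x,y,z$ has rank one exactly when $x\bar x=y\bar y=1$ and $z=\overline{xy}$. So the fibre is a product of two $7$-dimensional quadrics. The group $Spin_8$ is transitive on the first, with stabilizer $Spin_7$. This stabilizer acts on the second through the spin representation, as in row 3. Hence the fibre is $G_2\backslash Spin_8$.

### 5.3. Row 8

By (F4), $\Pi_{\chi_0}\cong L^2(F)$ as a representation of $U_{12}\times G_2$, where $F=\tau^{-1}(0,1)$. The group $U_{12}$ acts on $F$ by the maps $(x,y)\mapsto(x,y+bx)$.

For $(x,y)\in F$, the element $y$ is an idempotent of trace one. The group $G_2$ is transitive on these idempotents, with stabilizer $SL_3$. Take $y_0=\operatorname{diag}(1,0)$ in Zorn's vector-matrix model of $\mathbb O$. The conditions $x\bar y_0=0$ and $\operatorname{tr}x=0$ say that $x$ lies in one off-diagonal corner $k^3$, and $SL_3$ is transitive on the nonzero vectors of this corner.

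Choose a weight vector $x_0$ there. Its weight is a short root, which we may take to be $\gamma$. The stabilizer of $(x_0,y_0)$ is then $H_0$. So $F=H_0\backslash G_2$ outside the null set $\{x=0\}$.

The nonzero weights of $\mathbb O$ are the short roots, each with multiplicity one, and $U_\gamma\not\subset SL_3$. So, suitably parametrized, $u_\gamma(b)$ sends $(x_0,y_0)$ to $(x_0,y_0+bx_0)$. Thus $U_{12}$ acts on $H_0\backslash G_2$ by left translation through $H/H_0=U_\gamma$. The Fourier transform along this group gives
$$L^2(F)\cong\int_k\psi_{\pm s}\boxtimes\operatorname{Ind}_H^{G_2}(1\boxtimes\psi_s)\,ds.$$
The maximal torus of $G_2$ normalizes $H$ and is transitive on the characters $\psi_s$ with $s\ne0$. By (F1), $W(\Pi)\cong\operatorname{Ind}_H^{G_2}(1\boxtimes\psi)$.

### 5.4. Rows 9–11

Grade $\mathfrak s$ by $\operatorname{diag}(1,1,-2)\in\mathfrak{sl}_3$. The pieces of degree $1$, $2$ and $3$ are
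$$J_1\oplus J_2,\qquad J_3^*,\qquad\mathfrak u=kE_{13}\oplus kE_{23}.$$
Let $P$ be the parabolic subgroup of nonnegative degree. It contains the image of $Q\times G$, and both $U$ and $A=\exp(J_3^*\oplus\mathfrak u)$ are normal vector subgroups of $P$.

Let $\beta$ be the root of $E_{23}$. In the grading by $\beta^\vee$ we have $\mathfrak s_1=kE_{21}\oplus J_2\oplus J_3^*\oplus kE_{13}$, and $J_3^*\oplus kE_{13}$ is Lagrangian. Lemma 1 gives $\Pi|_P\cong\operatorname{Ind}_{P_\xi}^P\eta$, with $\xi|_U=\chi_0$.

By the last bracket in (4), $\exp J_2$ acts simply transitively on the characters of $A$ that extend $\chi_0$. Since $Q\chi_0=P\chi_0$, induction in stages gives
$$\Pi_{\chi_0}\cong\operatorname{Ind}_{P_\xi}^{P_{\chi_0}}\eta\cong L^2(J_2)=L^2(J),$$
where the second map restricts functions to $\exp J_2$. The group $T_0\times G$ fixes $\xi$ and normalizes $J_2$. So it acts naturally on $L^2(J)$ up to the character $\eta$, which is trivial on the perfect group $G$.

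It remains to compute the action of $U_{12}$. The subalgebra $\mathfrak n=kE_{12}\oplus J_1\oplus J_3^*\oplus\mathfrak u$ contains $\operatorname{Lie}A$ and satisfies $[\mathfrak n,\mathfrak n]=kE_{13}$. Hence $\exp\mathfrak n\subset P_\xi$. By Lemma 1, $\eta\circ\exp$ is given on $\mathfrak n$ by $\psi$ of the $E_{23}$-coefficient. For $x\in J_2$, (4) gives
$$e^{\operatorname{ad}x}E_{12}\in E_{12}+J_1+J_3^*+c\det(x)E_{23},$$
with a constant $c\ne0$. Therefore $u_{12}(b)$ acts on $L^2(J)$ by multiplication by
$$\eta\big(e^xu_{12}(b)e^{-x}\big)=\psi(bc\det x).$$

Thus $\Pi_{\chi_0}$ is geometric for $(T_0\ltimes U_{12})\times G$, with $\tau=c\det$. By (F4),
$$W(\Pi)\cong L^2(\{x\in J:\ c\det x=a\})=L^2(X).$$
This proves Proposition B, and with it the theorem. ∎

## 6. The multiplicity space

The proof of the theorem is complete. We finish by identifying $W(\pi)$ in the terms used in [GG].

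**Proposition C.**

(i) *We have $\operatorname{Ind}_N^{G'}\chi\cong\int\overline{W(\pi)}\otimes\pi\,d\mu(\pi)$.*

(ii) *If $k$ is nonarchimedean, then for every $\pi\in\widehat{G'}$ the twisted Jacquet module $\pi^\infty_{N,\chi}$ embeds in $W(\pi)$ with dense image.*

*Proof.* (i) The Fourier transform along $U$ gives $L^2(G')=\int_{\widehat U}\operatorname{Ind}_U^{G'}\bar\xi\,d\xi$. Under left translation, $U$ acts by $\xi$ on the fibre at $\xi$, and $L$ permutes the fibres. In rows 8–11 we repeat this along $U_{12}$. In all rows we obtain $W(L^2(G'))\cong\operatorname{Ind}_N^{G'}\bar\chi$. Now apply $W$ to $L^2(G')=\int\pi\boxtimes\bar\pi\,d\mu(\pi)$ and take complex conjugates.

(ii) The argument is in the spirit of Bernstein [B]. In the setting of (F1), suppose that $Q\xi$ is open, and let $D\subset\rho$ be a dense $Q$-stable space of smooth vectors. The projection of $v\in D$ to $\operatorname{Ind}_{Q_\xi}^Q\rho_\xi$ is a locally constant function $f_v$ on $Q$. The values $f_v(1)$ form a $Q_\xi$-stable space of smooth vectors. This space is dense in $\rho_\xi$, because it contains all values of all the $f_v$.

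Averaging against $\bar\xi$ over a compact open subgroup $U_0\subset U$ is the spectral projection onto the neighbourhood $\xi U_0^\perp$ of $\xi$. It kills $v$ for large $U_0$ exactly when $f_v(1)=0$. So $v\mapsto f_v(1)$ induces an embedding of $D_{U,\xi}$ in $\rho_\xi$ with dense image. Starting from $D=\pi^\infty$, apply this once in rows 1–7 and twice in rows 8–11. ∎

Part (i) is the Bessel–Plancherel formula of [GG, §3.5] for our groups. Outside row 5, $(N,\chi)$ is a Whittaker datum. For nonarchimedean $k$ the module $\pi^\infty_{N,\chi}$ is then finite-dimensional, so by (ii) the dual of $W(\pi)$ is the space of Whittaker functionals on $\pi^\infty$. For archimedean $k$, the same holds almost everywhere by (i) and Wallach's theorem [Wa, Ch. 15], also quoted in [GG]. That theorem identifies the multiplicity of almost every $\pi$ in $\operatorname{Ind}_N^{G'}\chi$ with the dimension of its space of continuous Whittaker functionals. In row 5, $W(\pi)$ is a unitary representation of $L_\chi=SL_2$.
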